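\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\st{\operatorname{st}}
\def\bd{\operatorname{bd}}
\def\id{\operatorname{id}}
\def\bk{\boldsymbol{k}}

\begin{document}
\title{Triangulation of definable maps in o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Definable maps in an o-minimal field need not be triangulable. We show that every definable continuous map between closed and bounded sets becomes triangulable when pulled back along a suitable self-map of its target. This self-map is a limit of homeomorphisms and has contractible fibers. For a semialgebraic map to a compact nonsingular real algebraic set, finitely many global blowings-up do the same. It follows that compact definable fiber bundles are triangulable. For $T$-convex valuations the construction can be made compatible with the standard part map.
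\end{abstract}

\section{Introduction}

Van den Dries and Ma\v{r}\'ikov\'a \cite{DM} proved that in an o-minimal field with a convex valuation ring $V$, a closed $V$-bounded definable set can be triangulated together with its standard part. (Their hypothesis on $V$ is equivalent to o-minimality of the residue field \cite{Ma}.) If we view the set as a member of a definable family, then its standard part is a limit of members of that family. So their theorem triangulates a family along one valuation of its parameter space. Here we triangulate the entire family, that is, a map.

Throughout, $R$ is an o-minimal expansion of an ordered field, $I=[0,1]\subseteq R$, and ``definable'' allows parameters. A {\em compact\/} set is a closed and bounded definable set. A {\em map\/} is always definable and continuous, whereas a {\em definable function\/} need not be continuous.

A {\em triangulation\/} of a map $f\colon X\to Y$ between compact sets consists of a simplicial map $\sigma\colon |L|\to|K|$ of finite complexes and definable homeomorphisms $\psi\colon |L|\to X$ and $\phi\colon |K|\to Y$ with $f\psi=\phi\sigma$. It is {\em compatible\/} with $X'\subseteq X$ if $\psi^{-1}(X')$ is a union of open simplexes.

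Many maps have no triangulation. The map $(x,z)\mapsto(x,xz)$ on $I^2$ is injective on a dense open set and has an infinite fiber, which no simplicial map on a disk can do. Moreover, Thom \cite{Th} found a one-parameter family of polynomial maps with uncountably many topological types, while there are only countably many simplicial maps up to isomorphism. So the problem is:

\medskip\noindent
{\em What has to be done to a definable map to make it simplicial?}

\medskip\noindent
We show that a mild change of base always suffices. For a map $\pi\colon Y'\to Y$ put
$$\pi^*X:=\{(y,x)\in Y'\times X:\ \pi(y)=f(x)\},$$
and let $\pi^*f\colon\pi^*X\to Y'$ be the projection. Define $\pi^*X'$ likewise for $X'\subseteq X$. Call $\pi\colon Y\to Y$ a {\em degeneration\/} of the compact set $Y$ if there is a map $H\colon Y\times I\to Y$ such that $H_0=\pi$, $H_1=\id$, and $H_t$ is a homeomorphism for all $t>0$.

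\begin{theorem}\label{main}
Let $f\colon X\to Y$ be a map between compact sets, and let $X_1,\dots,X_k\subseteq X$ be definable. Then there is a degeneration $\pi$ of $Y$ such that $\pi^*f$ has a triangulation compatible with $\pi^*X_1,\dots,\pi^*X_k$. We can take $\pi$ arbitrarily close to the identity.
\end{theorem}

\noindent
Thus $\pi^*f$ has the same target and the same fibers as $f$, and it is the limit of the maps $H_t^*f$, each of which differs from $f$ only by homeomorphisms. By Lemma~\ref{deg} below, $\pi$ has definably contractible fibers and is a homeomorphism over a dense open set. In the semialgebraic case we can use algebraic modifications instead.

\begin{theorem}\label{blow}
Let $Y$ be a compact irreducible nonsingular real algebraic set, let $f\colon X\to Y$ be a continuous semialgebraic map with $X$ compact, and let $X_1,\dots,X_k\subseteq X$ be semialgebraic. Then there is a finite composition $\beta\colon Y'\to Y$ of blowings-up with nonsingular centers such that $\beta^*f$ has a semialgebraic triangulation compatible with $\beta^*X_1,\dots,\beta^*X_k$.
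\end{theorem}

\noindent
Triangulations without change of base are known for maps to $R$ (see \cite{Sh1,Co}) and for proper subanalytic maps with finite fibers \cite{Ha}. Shiota \cite{Sh2} proved Thom's conjecture that proper Thom maps are triangulable, in the topological category. Sabbah \cite{Sa} showed that proper complex analytic maps acquire Thom stratifications after blowing up the base.

The closest result to ours is due to Teissier \cite{Te}. He proved that a proper subanalytic map becomes triangulable after base change by finitely many sequences of {\em local\/} blowings-up, with a separate triangulation over each chart. Theorems~\ref{main} and \ref{blow} give a single triangulation over the whole target. Theorem~\ref{main} also holds in every o-minimal field, where no resolution of singularities by blowings-up is available. To our knowledge both theorems are new, even for semialgebraic maps over $\R$. For a different kind of topological resolution, in dimension two, see \cite{BGV}.

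We follow the usual induction on dimension for triangulating sets \cite[Chapter 8]{book} and, as Teissier does, we flatten before each projection. Two things are needed to make this global. Sections 2 and 3 flatten a definable family by one monotone reparametrization of its parameter cube. Section 4 finds one direction, after a polynomial change of coordinates, that is good for all fibers at once. The theorems are proved in Section 5, and Section 6 has applications to fiber bundles, to finiteness, and to the standard part map.

\bigskip\noindent
{\bf Linearizing a family.}
Theorem~\ref{main} comes from a more precise statement, for which we need some terminology. We use the maximum norm $|x|$ on $R^n$, and ``increasing'' is meant in the weak sense. For $X\subseteq Y\times R^n$ and $\pi\colon Y'\to Y$ we put
$$X(y):=\{x:\ (y,x)\in X\},\qquad \pi^*X:=\{(y,x):\ (\pi(y),x)\in X\}.$$
A set is {\em semilinear\/} if it is a boolean combination of sets given by linear inequalities with rational coefficients and rational constant terms. A {\em polyhedron\/} is a compact semilinear set.

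Let $Y$ be compact, $X_1,\dots,X_k\subseteq Y\times R^n$ bounded and definable, $P$ a polyhedron, and $\pi\colon P\to Y$ a map. A {\em linearization of $X_1,\dots,X_k$ along $\pi$\/} is a definable homeomorphism
$$\Phi\colon P\times R^n\to P\times R^n,\qquad \Phi(p,x)=(p,\Phi_p(x)),$$
such that each $\Phi^{-1}(\pi^*X_i)$ is semilinear. For $n=0$ this just says that each $\pi^{-1}(X_i)$ is semilinear.

A {\em pinching\/} of $I^d$ is a map $\pi\colon I^d\to I^d$ of the form
$$\pi(y)=\big(\pi_1(y_1),\ \pi_2(y_1,y_2),\ \dots,\ \pi_d(y_1,\dots,y_d)\big),$$
where each $\pi_i$ is increasing in $y_i$, equals $0$ for $y_i=0$, and equals $1$ for $y_i=1$. A composition of pinchings is a pinching, and a pinching maps each closed face of $I^d$ onto itself. For $0<t\le1$ the pinching $(1-t)\pi+t\id$ is bijective. So $\pi$ restricts to a degeneration of any union of closed faces.

\begin{theorem}\label{cube}
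Any bounded definable sets $X_1,\dots,X_k\subseteq I^d\times R^n$ have a linearization along some pinching of $I^d$.
\end{theorem}

\noindent
For example, let $X=\{(y_1,y_2,z)\in I^3:\ y_2=y_1z\}$. Let $\pi_1(y_1)=y_1$, and let $\pi_2(y_1,\cdot)$ be affine on both halves of $I$, with value $y_1$ at $1/2$. Then $\pi^*X$ is already semilinear.

We use the basic results of \cite{book} freely: $C^1$ cell decomposition, dimension theory, uniform finiteness, definable choice, triangulation of sets, and Tietze extension. Recall also that maps on compact sets are uniformly continuous, and that the maximum of a real-valued map (with values in $R$) over a compact factor of its domain is continuous. The next fact explains why degenerations are mild.

\begin{lemma}\label{deg}
A degeneration $\pi$ of $Y$ is surjective, has definably contractible fibers, and restricts to a homeomorphism $\pi^{-1}(U)\to U$ for some dense open definable $U\subseteq Y$.
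\end{lemma}
\begin{proof}
Take $H$ as in the definition. Then $H_t\to\pi$ uniformly as $t\to0$, so the closed set $\pi(Y)$ is all of $Y$. Let $c\in Y$, put $Z:=\pi^{-1}(c)$, and write $B_\epsilon:=\{y\in Y:|y-c|<\epsilon\}$. By triangulation there is a definable retraction onto $Z$ from a neighborhood $O$ of $Z$ in $Y$. Take $\epsilon>0$ with $\pi^{-1}(B_{2\epsilon})\subseteq O$, and a definably contractible neighborhood $N\subseteq B_\epsilon$ of $c$. For small $t>0$ we have $Z\subseteq H_t^{-1}(N)\subseteq O$. So $Z$ is a retract of a definably contractible set, and is itself definably contractible.

In particular, each fiber is a point or is infinite. Suppose all fibers over some $B_{2\epsilon}$ are infinite. Shrinking $\epsilon$, we can assume $\dim B_\epsilon=\dim B_{2\epsilon}$. For small $t>0$ the map $H_t$ injects $\pi^{-1}(B_\epsilon)$ into $B_{2\epsilon}$, although $\dim\pi^{-1}(B_\epsilon)>\dim B_\epsilon$. This is impossible. So the definable set of points with infinite fiber is nowhere dense in $Y$. Let $U$ be the complement of its closure.
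\end{proof}

\section{Lipschitz families}

\noindent
A {\em Lipschitz family\/} on a definable set $A$ is a definable function $F\colon A\times I\to I$ for which there is $c\in R^{>0}$ with
$$|F(a,w)-F(a,w')|\le c|w-w'|\qquad(a\in A,\ w,w'\in I).$$
We write $F_a:=F(a,\cdot)$, and $\|\cdot\|$ is the supremum norm. In this section we show that finitely many bounded functions of $a$ control the variation of $F_a$.

The first lemma, and the idea of evaluating $F$ where its derivative is nearly largest, come from proofs of the Yomdin--Gromov lemma \cite{PW,BN}.

\begin{lemma}\label{bounded}
Let $F$ be a Lipschitz family on an open set $A\subseteq R^e$, and let $0=\alpha_0<\dots<\alpha_r=1$ be definable $C^1$ functions on $A$. Suppose $F$ is $C^1$ on the complement $W$ in $A\times I$ of their graphs, and put
$$D:=(\partial F/\partial a_1,\dots,\partial F/\partial a_e)\colon W\to R^e.$$
Then the set of $a\in A$ such that $D(a,\cdot)$ is unbounded on $W(a)$ has empty interior.
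\end{lemma}
\begin{proof}
If $D(a,\cdot)$ is unbounded, then one of its components tends to $\pm\infty$ at an endpoint of one of the intervals of $W(a)$. So if the lemma fails, we can assume by symmetry that for some $j<r$ and all $a$ in an open box,
$$\Big|\frac{\partial F}{\partial a_1}(a,\alpha_j(a)+s)\Big|\to\infty\quad\text{as }s\to0+.$$
Put $G(a,s):=F(a,\alpha_j(a)+s)$. Since $|\partial F/\partial w|\le c$, we also have $|\partial G/\partial a_1(a,s)|\to\infty$.

Let $J$ be a nondegenerate closed segment in the box, parallel to the first axis. For $M>0$ and $a\in J$, let $s_M(a)>0$ be the largest $s\le\alpha_{j+1}(a)-\alpha_j(a)$ such that $|\partial G/\partial a_1(a,s')|>M$ for all $s'\in(0,s)$. The number of discontinuities of $s_M$ is bounded independently of $M$. Hence there is $\lambda>0$ such that each $s_M$ is continuous on some closed subsegment $J_M$ of length $\lambda$. Take $M=1/\lambda$ and $0<s<\min s_M(J_M)$. By the mean value theorem, $G(\cdot,s)$ varies by more than $1$ on $J_M$. But $G$ takes its values in $I$.
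\end{proof}

\begin{lemma}\label{control}
Let $F$ be a Lipschitz family on $A$. Then there are a finite definable partition of $A$, a definable function $g\colon A\to I^N$ that is continuous on each piece, and $C\in R^{>0}$, with the following property. If $\gamma\colon I\to A$ is a map into one piece and all components of $g\circ\gamma$ are monotone, then
$$\|F_{\gamma(1)}-F_{\gamma(0)}\|\le C\,|g(\gamma(1))-g(\gamma(0))|.$$
\end{lemma}
\begin{proof}
We use induction on $e=\dim A$, the case of finite $A$ being trivial. We may treat the pieces of a partition separately and discard sets of dimension $<e$. Each cell is definably homeomorphic to an open cell, so we can assume that $A$ is open in $R^e$. By $C^1$ cell decomposition and Lemma~\ref{bounded}, we can also assume that we are in the situation of that lemma, with $D(a,\cdot)$ bounded for every $a$. Since $F$ is continuous on $W$ and $c$-Lipschitz in $w$, it is continuous on $A\times I$.

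Arrange that the linear span of $\{D(a,w):w\in W(a)\}$ has constant dimension $s$. Choose definably $w_1(a),\dots,w_s(a)\in W(a)$ such that the parallelepiped spanned by the vectors $D(a,w_i(a))$ has euclidean $s$-volume greater than half the supremum of all such volumes. By Cramer's rule, each $D(a,w)$ is a linear combination of the $D(a,w_i(a))$ with coefficients in $[-2,2]$. We can assume that the $w_i$ are $C^1$. Put
$$f_i(a):=F(a,w_i(a)),\qquad g:=(w_1,\dots,w_s,f_1,\dots,f_s).$$
(If $s=0$, take $g$ constant.) By the chain rule, for $(a,w)\in W$ and $\xi\in R^e$,
\begin{equation}\label{dom}
|D(a,w)\cdot\xi|\ \le\ 2\sum_{i=1}^s\big(|df_i(a)\xi|+c\,|dw_i(a)\xi|\big).
\end{equation}

Let $\gamma$ be as in the statement. Put $u:=2\sum_i(\pm f_i\circ\gamma\pm c\,w_i\circ\gamma)$, with signs chosen to make every term increasing. For all but finitely many $w\in I$, the point $(\gamma(t),w)$ lies in $W$ for all but finitely many $t$. For such $w$, (\ref{dom}) gives $|\frac{d}{dt}F(\gamma(t),w)|\le u'(t)$ for all but finitely many $t$. Hence
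$$|F(\gamma(1),w)-F(\gamma(0),w)|\le u(1)-u(0)\le 2s(1+c)\,|g(\gamma(1))-g(\gamma(0))|.$$
By continuity in $w$ this holds for all $w\in I$.
\end{proof}

\section{Flattening}

\noindent
Call a definable function $g\colon I^d\to I$ {\em regular\/} if there are maps $g^1,\dots,g^l\colon I^d\to I$ such that $g(y)\in\{g^1(y),\dots,g^l(y)\}$ for all $y$. Call a Lipschitz family $F$ on $I^d$ {\em regular\/} if there are maps $F^1,\dots,F^l\colon I^d\times I\to I$ such that $F_y\in\{F^1_y,\dots,F^l_y\}$ for all $y$. Write $\pi^*F$ for the family $(y,w)\mapsto F(\pi(y),w)$. We shall prove for all $d$:

\medskip
$\mathcal R(d)$: {\em for every definable function $g\colon I^d\to I$ there is a pinching $\pi$ of $I^d$ such that $g\circ\pi$ is regular.}

\medskip\noindent
A regular function stays regular when composed with a pinching. So $\mathcal R(d)$ implies the same statement for finitely many functions at once.

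One can regard $\mathcal R(d)$ as a continuous cellular parametrization in the sense of \cite{BN}, with the charts joined into a single map of the cube. Monotone reparametrizations of the last variable are also used in Paw\l ucki's strict triangulations \cite{Pa}.

\begin{lemma}\label{fam}
Assume $\mathcal R(d)$, and let $F$ be a Lipschitz family on $I^d$. Then $\pi^*F$ is regular for some pinching $\pi$ of $I^d$.
\end{lemma}
\begin{proof}
Take a partition, $g$ and $C$ as in Lemma~\ref{control}, and a pinching $\pi$ such that all components of $g\circ\pi$ are regular. Take a triangulation $\phi\colon|K|\to I^d$ such that for each closed simplex $S\in K$, with interior $S^{\circ}$, the set $\pi\phi(S^\circ)$ lies in one piece and $g\pi\phi|S^\circ$ extends continuously to $S$.

By uniform finiteness there is $M$ such that each segment $[v,v']\subseteq S^\circ$ splits into at most $M$ subsegments on which the components of $g\pi\phi$ are monotone. Therefore
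$$\|F_{\pi\phi(v)}-F_{\pi\phi(v')}\|\le CM\operatorname{diam}\big(g\pi\phi[v,v']\big).$$
It follows that $(v,w)\mapsto F(\pi\phi(v),w)$ is uniformly continuous on $S^\circ\times I$. So the restriction of $\pi^*F$ to $\phi(S^\circ)\times I$ extends to a map on $\phi(S)\times I$, and then by Tietze to a map $I^d\times I\to I$. These finitely many maps show that $\pi^*F$ is regular.
\end{proof}

\noindent
The next lemma merges finitely many continuous families of reparametrizations of $I$ into one family that is at least as slow as each of them, up to a constant factor.

\begin{lemma}\label{merge}
Let $\zeta^1,\dots,\zeta^l\colon I^d\times I\to I$ be maps. Then there is a map $\zeta\colon I^d\times I\to I$ such that for all $y\in I^d$:
\begin{enumerate}
\item[$(1)$] $\zeta_y$ is increasing, $\zeta_y(0)=0$, and $\zeta_y(1)=1$;
\item[$(2)$] if $\zeta^i_y$ is an increasing bijection of $I$, then $(\zeta^i_y)^{-1}\circ\zeta_y$ is $l$-Lipschitz.
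\end{enumerate}
\end{lemma}
\begin{proof}
We first arrange that every $\zeta^i_y$ satisfies (1). Add $w(1-\zeta^i_y(1))-(1-w)\zeta^i_y(0)$ to $\zeta^i_y(w)$, truncate the values to $I$, and then replace the value at $w$ by the maximum over $[0,w]$. These operations preserve continuity in $(y,w)$, and they leave $\zeta^i_y$ unchanged if it is an increasing bijection.

Extend $\zeta^i_y$ by $0$ to the left of $I$ and by $1$ to the right. For $w\in I$ put
$$\zeta_y(w):=\max_{w_1,\dots,w_{l-1}\in I}\ \min\Big\{\zeta^1_y(w_1),\dots,\zeta^{l-1}_y(w_{l-1}),\ \zeta^l_y\Big(lw-\sum_{j<l}w_j\Big)\Big\}.$$
This is continuous in $(y,w)$ and increasing in $w$. Fix $y$, and for $0<z\le1$ put $v_j(z):=\min\{w\in I:\zeta^j_y(w)\ge z\}$. Each $v_j$ is increasing with values in $(0,1]$, and
$$\zeta_y(w)\ge z\ \Longleftrightarrow\ v_1(z)+\dots+v_l(z)\le lw.$$
This gives (1).

For (2), let $u:=(\zeta^i_y)^{-1}$, so $u=v_i$ on $(0,1]$. Suppose $z=\zeta_y(w)<z'=\zeta_y(w')$. For $z<z''\le z'$ we have $\sum_jv_j(z'')>lw$ and $\sum_jv_j(z')\le lw'$. Hence
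$$u(z')-u(z'')\le\sum_j\big(v_j(z')-v_j(z'')\big)\le l(w'-w).$$
Now let $z''$ tend to $z$ and use the continuity of $u$.
\end{proof}

\begin{proposition}\label{regular}
$\mathcal R(d)$ holds for all $d$.
\end{proposition}
\begin{proof}
This is trivial for $d=0$. Assume $\mathcal R(d)$, and let $g\colon I^d\times I\to I$ be definable.

We first reduce to the case that each $g_y=g(y,\cdot)$ is continuous and increasing. Decompose $I^{d+1}$ into graphs and bands over cells in $I^d$, such that on each band the functions $g_y$ are continuous and either all increasing or all decreasing. Extend the restriction of $g$ to a band by its limit values above and below the band. Extend the restriction of $g$ to a graph so that it is constant on vertical lines. In both cases use the value $0$ outside the base cell. We get finitely many definable functions, one of which agrees with $g$ at any given point, so it suffices to make each of them regular. For each of these functions $h$, either $h$ or $1-h$ is continuous and increasing in the last variable. Composition with pinchings preserves this property as well as regularity. So we can treat the functions one at a time, which completes the reduction.

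Now define increasing bijections $u_y\colon I\to I$ by
$$u_y(z):=\frac{z+g_y(z)-g_y(0)}{1+g_y(1)-g_y(0)}.$$
The denominator lies in $[1,2]$, so both $u_y^{-1}$ and $g_y\circ u_y^{-1}$ are $2$-Lipschitz. By Lemma~\ref{fam} there are a pinching $\pi$ of $I^d$ and maps $\zeta^1,\dots,\zeta^l$ such that $u_{\pi(y)}^{-1}\in\{\zeta^1_y,\dots,\zeta^l_y\}$ for all $y$. Take $\zeta$ as in Lemma~\ref{merge}. Then
$$G_y:=g_{\pi(y)}\circ\zeta_y=\big(g_{\pi(y)}\circ u_{\pi(y)}^{-1}\big)\circ\big(u_{\pi(y)}\circ\zeta_y\big)$$
is $2l$-Lipschitz for all $y$. By Lemma~\ref{fam} again, $\rho^*G$ is regular for some pinching $\rho$ of $I^d$. Thus the composition of $g$ with the pinching
$$(y,w)\mapsto\big(\pi\rho(y),\ \zeta(\rho(y),w)\big)$$
of $I^{d+1}$ is regular.
\end{proof}

\medskip\noindent
{\bf Flat families.}
Let $Y$ be compact and $n\ge1$. Call a definable set $D\subseteq Y\times R^n$ {\em thin\/} if $\dim D(y)<n$ for all $y\in Y$, and {\em flat\/} if its closure is thin. Finite unions of flat sets are flat, and so are pullbacks of flat sets along maps between compact sets. If $\dim Y\le1$, then thin sets are flat, by the dimension inequality for frontiers. Over $I^2$ this fails: the graph of $y_2/y_1$ is thin but not flat.

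\begin{corollary}\label{flat}
If $D\subseteq I^d\times R^n$ is bounded and thin, then $\pi^*D$ is flat for some pinching $\pi$ of $I^d$.
\end{corollary}
\begin{proof}
By the remarks above we can assume that $D$ is a cell. Since $D$ is thin, omitting a suitable one of the last $n$ coordinates is injective on $D$. After permuting and rescaling these coordinates, $D$ is therefore contained in the graph of a definable function $g\colon I^d\times I^{n-1}\to I$.

Proposition~\ref{regular} gives a pinching $(y,x)\mapsto(\pi(y),\rho_y(x))$ of $I^{d+n-1}$ and maps $g^1,\dots,g^l$ such that $g(\pi(y),\rho_y(x))$ is always one of the values $g^j(y,x)$. Each $\rho_y$ is surjective, so $\pi^*D$ is contained in
$$\bigcup_{j=1}^l\big\{\big(y,\rho_y(x),g^j(y,x)\big):\ y\in I^d,\ x\in I^{n-1}\big\}.$$
This set is compact and thin.
\end{proof}

\noindent
For the semialgebraic counterpart we use Hironaka's principalization theorem \cite{Hi}: any nonzero ideal on a nonsingular irreducible variety over $\R$ becomes locally principal after finitely many blowings-up with nonsingular centers. Such blowings-up preserve the class of compact irreducible nonsingular real algebraic sets.

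\begin{lemma}\label{algflat}
Let $Y$ be as in Theorem~\ref{blow}, and let $D\subseteq Y\times\R^n$ be semialgebraic and thin. Then $\beta^*D$ is flat for some finite composition $\beta\colon Y'\to Y$ of blowings-up with nonsingular centers.
\end{lemma}
\begin{proof}
Describe $D$ by sign conditions on polynomials $Q_1(y,x),\dots,Q_l(y,x)$, none of which vanishes identically on $Y\times\R^n$. Since $D(y)$ has empty interior, it lies in the union of the zero sets of those $Q_j(y,\cdot)$ that are not the zero polynomial.

Let $J_j$ be the ideal on $Y$ generated by the coefficients of $Q_j$, viewed as a polynomial in $x$. Take $\beta$ such that every $J_j$ pulls back to a locally principal ideal. Locally on $Y'$ we then have
$$Q_j(\beta(y),x)=t_j(y)\,q_j(y,x),$$
where $t_j$ generates this ideal and $q_j(y,\cdot)$ is never the zero polynomial. The zero set of $q_j$ does not depend on the choice of $t_j$. So these zero sets glue to a closed thin subset of $Y'\times\R^n$. The union over $j$ of these subsets contains $\beta^*D$.
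\end{proof}

\section{The Lifting Lemma}

\noindent
Throughout this section $Y$ is compact and $n\ge1$. We show that flatness reduces linearization in $Y\times R^n$ to linearization in $Y\times R^{n-1}$.

\medskip\noindent
{\bf Good directions.}
A linear direction that is good for one fiber of a thin set can be bad for another. We therefore use polynomial curves of high degree in place of lines, much as in the proof of Noether normalization over finite fields.

\begin{lemma}\label{good}
Let $T\subseteq Y\times R^n$ be thin. Then there is a polynomial map $p\colon R\to R^{n-1}$ such that for all $y\in Y$ and $x\in R^{n-1}$ the set
$$\{t\in R:\ (x+p(t),t)\in T(y)\}$$
is finite.
\end{lemma}
\begin{proof}
This is clear for $n=1$. Let $n\ge2$, put $N:=\dim Y+n$, and let $\mathcal P$ be the space of polynomial maps $R\to R^{n-1}$ of degree $<N$. Then $\dim\mathcal P=(n-1)N$. Let $\mathcal B_y$ be the definable set of $p\in\mathcal P$ such that $(p(t),t)\in T(y)$ for all $t$ in some open interval.

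\smallskip\noindent
{\em Claim.} $\dim\mathcal B_y\le(n-2)N$.

\smallskip\noindent
Call $t$ ordinary if $\{x:(x,t)\in T(y)\}$ has dimension at most $n-2$. All but finitely many $t$ are ordinary. Consider the set $Z$ of tuples $(p,t_1,\dots,t_N)$ such that the $t_i$ are distinct and ordinary and $(p(t_i),t_i)\in T(y)$ for all $i$. A member of $\mathcal P$ is determined by its values at $N$ points, so $\dim Z\le N+(n-2)N$. The fiber of $Z$ over any $p\in\mathcal B_y$ has dimension $N$. This proves the claim.

\smallskip
It follows that the set $\{p-x:\ y\in Y,\ p\in\mathcal B_y,\ x\in R^{n-1}\}$ has dimension at most
$$\dim Y+(n-1)+(n-2)N\ <\ (n-1)N.$$
Any $p\in\mathcal P$ outside this set has the desired property.
\end{proof}

\noindent
The next two lemmas are standard; compare \cite[Chapter 8, Section 2]{book}.

\begin{lemma}\label{graphs}
Let $B=Y\times R^{n-1}$, and let $T\subseteq B\times R$ be compact with $T(b)$ finite for all $b\in B$. Then there are maps $h_1\le\dots\le h_r\colon B\to R$, with $r\ge1$, that vanish outside a compact set and whose graphs cover $T$.
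\end{lemma}
\begin{proof}
Use cell decomposition, and then a triangulation $\phi$ of the projection of $T$ to $B$. This writes $T$ as a finite union of graphs of maps $h\colon\phi(S^\circ)\to R$, where $S$ is a simplex.

Let $v\in S$. The limit values of $h\circ\phi$ at $v$ lie in the finite set $T(\phi(v))$. The intersection of $S^\circ$ with a small ball around $v$ is convex, so its image under $h\circ\phi$ is definably connected. Hence there is exactly one limit value. So $h$ extends continuously to $\phi(S)$, and then by Tietze to a map on $B$ that vanishes outside a compact set. Finally, arrange the values of these finitely many maps in increasing order at each point. This preserves continuity. (If $T=\emptyset$, take $h_1=0$.)
\end{proof}

\begin{lemma}\label{gaps}
Let $P$ be a polyhedron, and let $E_1,\dots,E_s$ be bounded semilinear open subsets of $P\times R^{n-1}$. Then there are semilinear maps $e_j\colon P\times R^{n-1}\to I$ with $E_j=\{e_j>0\}$. If the $E_j$ cover $P\times R^{n-1}$, we can take $e_1+\dots+e_s=1$.
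\end{lemma}
\begin{proof}
Take a positive integer $N$ such that all $E_j\subseteq P\times(-N,N)^{n-1}$. Triangulate $P\times[-N,N]^{n-1}$ linearly, with rational vertices and compatibly with the $E_j$, and pass to the barycentric subdivision. Then an open simplex lies in $E_j$ if and only if one of its vertices does, and otherwise it is disjoint from $E_j$.

If a vertex $v$ lies in exactly $m$ of the sets $E_j$, put $e_j(v):=1/m$ for these $j$ and $e_j(v):=0$ for the others. Extend $e_j$ affinely on each simplex, and by $0$ outside $P\times[-N,N]^{n-1}$.
\end{proof}

\noindent
The {\em fiberwise boundary\/} of bounded definable sets $X_1,\dots,X_k\subseteq Y\times R^n$ is
$$\{(y,x):\ x\in\bd(X_1(y))\cup\dots\cup\bd(X_k(y))\},$$
where $\bd$ denotes the boundary in $R^n$. This set is bounded and thin, and its formation commutes with pullback.

\begin{lemma}\label{lift}
Suppose the fiberwise boundary of $X_1,\dots,X_k$ is flat. Then there are bounded definable sets $A_1,\dots,A_m\subseteq Y\times R^{n-1}$ with the following property. For every polyhedron $P$ and map $\pi\colon P\to Y$, if $A_1,\dots,A_m$ have a linearization along $\pi$, then $X_1,\dots,X_k$ have a linearization $\Phi$ along $\pi$.

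If $n=1$ and all $X_i\subseteq Y\times I$, we can also arrange that each $\Phi_p$ is increasing and fixes $0$ and $1$.
\end{lemma}
\begin{proof}
Let $T$ be the closure of the fiberwise boundary, and put $B:=Y\times R^{n-1}$. Take a polynomial map $q$ as in Lemma~\ref{good}, and replace the $X_i$ and $T$ by their preimages under the homeomorphism $(y,x,t)\mapsto(y,x+q(t),t)$. This does not affect the existence of linearizations, and for $n=1$ it changes nothing. Now $T(b)$ is finite for all $b\in B$.

Take $h_1\le\dots\le h_r$ as in Lemma~\ref{graphs}. In the special case at the end of the statement, truncate their values to $I$ and add the constants $0$ and $1$, so that $h_1=0$ and $h_r=1$.

For $b\in B$ the set $X_i(b)\subseteq R$ is bounded, and its boundary lies in $T(b)$. So $X_i(b)$ is a union of points $h_j(b)$ and intervals $(h_j(b),h_{j+1}(b))$. As $A_1,\dots,A_m$ we take the following bounded sets:
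\begin{align*}
E_j&:=\{b:\ h_j(b)<h_{j+1}(b)\},\\
G_{ij}&:=\{b:\ h_j(b)\in X_i(b)\},\\
H_{ij}&:=\{b\in E_j:\ (h_j(b),h_{j+1}(b))\subseteq X_i(b)\}.
\end{align*}

Suppose $\Phi'$ is a linearization of these sets along $\pi\colon P\to Y$. Define
$$\Psi\colon P\times R^{n-1}\to B,\qquad\Psi(p,x):=(\pi(p),\Phi'_p(x)),$$
and put $h_j':=h_j\circ\Psi$. The preimages $E_j'$, $G_{ij}'$, $H_{ij}'$ of our sets under $\Psi$ are bounded and semilinear, and the $E'_j$ are open. Apply Lemma~\ref{gaps} to $E_1',\dots,E_{r-1}'$, and put $\ell_j:=e_1+\dots+e_{j-1}$ for $j=1,\dots,r$. Then for all $b\in P\times R^{n-1}$,
$$\ell_j(b)<\ell_{j+1}(b)\ \Longleftrightarrow\ h'_j(b)<h'_{j+1}(b).$$
In the special case the $E_j'$ cover $P$, so we can take $\ell_1=0$ and $\ell_r=1$.

Let $\Lambda_b\colon R\to R$ be the increasing bijection that sends each $\ell_j(b)$ to $h'_j(b)$, is affine between consecutive points $\ell_j(b)$, and has slope $1$ outside $[\ell_1(b),\ell_r(b)]$. We check that $\Lambda_b(z)$ is continuous in $(b,z)$. It suffices to do this on each closed set $\{\ell_j(b)\le z\le\ell_{j+1}(b)\}$. There it is clear at points where $\ell_j(b)<\ell_{j+1}(b)$. At the remaining points it holds because $\Lambda_b(z)$ lies between $h_j'(b)$ and $h'_{j+1}(b)$, which agree at these points. The same argument applies to $\Lambda_b^{-1}(z)$.

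Thus
$$\Phi(p,x,z):=\big(p,\ \Phi'_p(x),\ \Lambda_{(p,x)}(z)\big)$$
is a definable homeomorphism of $P\times R^n$. The set $\Phi^{-1}(\pi^*X_i)$ is the union over $j$ of
$$\{(b,\ell_j(b)):\ b\in G'_{ij}\}\quad\text{and}\quad\{(b,z):\ b\in H'_{ij},\ \ell_j(b)<z<\ell_{j+1}(b)\},$$
so it is semilinear. In the special case, $\Phi_p=\Lambda_p$ is increasing and fixes $0$ and $1$.
\end{proof}

\section{Proof of the triangulation theorems}

\begin{proof}[Proof of Theorem~\ref{cube}]
We use induction on $d+n$. There is nothing to prove if $d=n=0$.

Suppose $n\ge1$. By Corollary~\ref{flat} there is a pinching $\pi$ such that the fiberwise boundary of $\pi^*X_1,\dots,\pi^*X_k$ is flat. Apply Lemma~\ref{lift} to these sets to get $A_1,\dots,A_m\subseteq I^d\times R^{n-1}$. By induction the $A_j$ have a linearization along a pinching $\rho$. Then the sets $\pi^*X_i$ have a linearization along $\rho$. This is a linearization of the $X_i$ along the pinching $\pi\rho$.

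Suppose $n=0$ and $d\ge1$. View the $X_i$ as subsets of $I^{d-1}\times R$ and repeat the argument. This uses the inductive hypothesis only for subsets of $I^{d-1}$. We get a linearization $\Phi$ along a pinching $\pi\rho$ of $I^{d-1}$. By the last part of Lemma~\ref{lift}, we can take each $\Phi_y$ to be increasing and to fix $0$ and $1$. Then $(y,z)\mapsto(\pi\rho(y),\Phi_y(z))$ is a pinching of $I^d$ under which all $X_i$ have semilinear preimages.
\end{proof}

\noindent
To pass from linearizations to triangulations we need the following familiar fact \cite[Theorem 2.14]{RS}. We recall its proof to show that it works over $R$.

\begin{lemma}\label{pl}
Let $P$ and $L\subseteq P\times R^n$ be polyhedra, and let $L_1,\dots,L_k\subseteq L$ be semilinear. Then the projection $L\to P$ has a triangulation compatible with $L_1,\dots,L_k$.
\end{lemma}
\begin{proof}
Choose a rational convex cell complex on $L$ such that each $L_i$ is a union of open cells. Choose one on $P$ such that the projection of each open cell of $L$ is a union of open cells. Intersect the cells of $L$ with the preimages of the cells of $P$. Now each open cell of $L$ projects onto an open cell of $P$. Pick a rational point in each open cell of $P$, and in each open cell of $L$ a rational point lying above a picked point. The projection is simplicial for the derived subdivisions with these points as vertices.
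\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By triangulation, $Y$ is definably homeomorphic to a subcomplex of the simplex spanned by the unit vectors of some $R^d$. The map $t\mapsto t/|t|$ carries this subcomplex homeomorphically onto a union of closed faces of $I^d$. So we can assume that $Y$ is such a union. Replacing $X\subseteq R^n$ by $\{(f(x),x):x\in X\}$, we can also assume that $X\subseteq Y\times R^n$ and that $f$ is the projection.

Theorem~\ref{cube} gives a linearization $\Phi$ of $X,X_1,\dots,X_k$ along a pinching $\rho$ of $I^d$. Then $\pi:=\rho|Y$ is a degeneration of $Y$. The set
$$L:=\Phi^{-1}(\rho^*X)\cap(Y\times R^n)$$
is a polyhedron, and $\Phi$ identifies the projection $L\to Y$ with $\pi^*f$. Under this identification the sets $\pi^*X_i$ correspond to semilinear sets. Now apply Lemma~\ref{pl}.

For the last statement, let $H$ witness that $\pi$ is a degeneration. For $t>0$ the map $\pi H_t^{-1}$ is a degeneration, witnessed by $s\mapsto H_{st}H_t^{-1}$. Pulling back $f$ along it gives $\pi^*f$, up to homeomorphisms of source and target. Finally, $\pi H_t^{-1}$ tends uniformly to the identity as $t\to0$.
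\end{proof}

\begin{proof}[Proof of Theorem~\ref{blow}]
Let $R$ be the real field without further structure. We prove the following by induction on $n$, for all $Y$ as in the theorem. Given bounded semialgebraic $X_1,\dots,X_k\subseteq Y\times\R^n$, there are a composition $\beta\colon Y'\to Y$ of blowings-up with nonsingular centers, a polyhedron $P$, and a semialgebraic homeomorphism $\phi\colon P\to Y'$, such that the $X_i$ have a linearization along $\beta\phi$.

For $n=0$ this is the triangulation theorem for sets. Let $n\ge1$. By Lemma~\ref{algflat} we can assume, after blowing up, that the fiberwise boundary is flat. Apply the inductive hypothesis to the sets $A_1,\dots,A_m$ of Lemma~\ref{lift}. That lemma then gives the required linearization.

As before, we can replace $X$ by the graph of $f$ and conclude by Lemma~\ref{pl}.
\end{proof}

\section{Three applications}

\noindent
{\bf Fiber bundles.}
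Call a map $f\colon X\to Y$ a {\em definable bundle\/} if $Y$ has a finite definable open cover over each member of which $f$ is definably isomorphic to the projection of a product. For such maps the degeneration can be dispensed with. The corresponding result for smooth bundles is due to Putz \cite{Pu}.

\begin{corollary}
Every definable bundle $f\colon X\to Y$ with $X$ and $Y$ compact has a triangulation.
\end{corollary}
\begin{proof}
Take $\pi$ as in Theorem~\ref{main}, with $H$ as in the definition of a degeneration. Then $E:=H^*X$ is a definable bundle over $Y\times I$. It suffices to show that its restrictions to $Y\times\{0\}$ and $Y\times\{1\}$ are definably isomorphic over $Y$. We adapt the usual proof.

Let $U_1,\dots,U_m$ be a trivializing open cover of $Y\times I$. For each $y$ there are points $0=s_0<\dots<s_q=1$ such that each segment $\{y\}\times[s_{i-1},s_i]$ lies in some $U_{\nu(i)}$. By uniform finiteness, $q$ can be bounded independently of $y$. So we can partition $Y$ into cells on each of which $q$ and $\nu$ are constant and the $s_i$ are continuous definable functions of $y$. Extend the $s_i$ continuously to an open neighborhood $W$ of the cell in $Y$, keeping $s_0=0$ and $s_q=1$. Shrink $W$ so that the inequalities and inclusions persist. Composing the trivializations over consecutive bands identifies $E|(W\times I)$ with $E|(W\times\{0\})\times I$.

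Let $W_1,\dots,W_l$ be the open sets so obtained. Take a definable partition of unity $\lambda_1,\dots,\lambda_l$ with supports in these sets, and put $\mu_j:=\lambda_1+\dots+\lambda_j$. The product structure over $W_j\times I$ identifies the restrictions of $E$ to the graphs of $\mu_{j-1}$ and $\mu_j$. This identification is the identity outside the support of $\lambda_j$, so it extends over all of $Y$. Since $\mu_0=0$ and $\mu_l=1$, we are done.
\end{proof}

\medskip\noindent
{\bf Finiteness.}
The moduli in Thom's example disappear after degeneration.

\begin{corollary}
Let $(f_a\colon X_a\to Y_a)_{a\in A}$ be a definable family of maps between compact sets. Then there are finitely many simplicial maps such that for each $a\in A$ one of them triangulates $\pi_a^*f_a$, for some degeneration $\pi_a$ of $Y_a$. The degenerations and the triangulating homeomorphisms can be chosen definably in $a$.
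\end{corollary}
\begin{proof}
Fix a simplicial map with rational vertices, and formulas for $H$, $\psi$ and $\phi$. The set of $a\in A$ for which some values of the parameters in these formulas give a degeneration and a triangulation as required is definable. By Theorem~\ref{main}, the sets so obtained cover $A$ in every elementary extension of $R$. By model-theoretic compactness, finitely many of them cover $A$. Now choose the parameters definably.
\end{proof}

\medskip\noindent
{\bf The standard part map.}
We return to the setting of \cite{DM}. Let $V$ be a proper convex subring of $R$, with residue field $\bk$ and residue map $\st$. A set is $V$-bounded if it is bounded by an element of $V$. A map $g$ {\em induces\/} $\bar g$ if $\st g(x)=\bar g(\st x)$ for all $x$ in its domain with coordinates in $V$.

Assume that $V$ is $T$-convex, that is, closed under all continuous functions $R\to R$ that are definable without parameters. By \cite{DL} there is then an elementary substructure $R'\subseteq V$ of $R$ that $\st$ maps bijectively onto $\bk$. We identify $R'$ with $\bk$.

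\begin{corollary}
Let $X_1,\dots,X_k\subseteq I^d\times R^n$ be definable and $V$-bounded. Then there are a pinching $\pi$ of $I^d$, a definable homeomorphism $\Phi$ of $I^d\times R^n$ over $I^d$, a point $b\in I^e$ for some $e$, and semilinear sets $L_i\subseteq I^{e+d}\times R^n$, such that:
\begin{enumerate}
\item[$(1)$] $\Phi(L_i(b))=\pi^*X_i$ for $i=1,\dots,k$;
\item[$(2)$] $\pi$ induces a pinching of $I(\bk)^d$;
\item[$(3)$] $\Phi$ maps $I^d\times V^n$ onto itself and induces a homeomorphism of $I(\bk)^d\times\bk^n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $X_i=Z_i(a)$, where $a\in I^e$ and the sets $Z_i\subseteq I^{e+d}\times R^n$ are bounded and definable over $R'$. Apply Theorem~\ref{cube} to the $Z_i$ in $R'$, and interpret the result in $R$. We get a pinching $(b,y)\mapsto(\rho(b),\pi_b(y))$ of $I^{e+d}$ and a linearization $(b,y,x)\mapsto(b,\Phi_b(y,x))$ along it, both definable over $R'$. Let $L_i$ be the resulting semilinear sets.

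Choose $b$ with $\rho(b)=a$, and put $\pi:=\pi_b$ and $\Phi:=\Phi_b$. Then (1) holds. A map that is definable over $R'$ and has closed domain is bounded and uniformly continuous on the part of its domain in any box with corners in $R'$. So it preserves $V$-points and commutes with $\st$. Applied to the pinching, the linearization and its inverse, this gives (2) and (3), with induced maps $\pi_{\st b}$ and $\Phi_{\st b}$.
\end{proof}

\noindent
For $d=0$ this reduces the triangulation theorem of \cite{DM} to the piecewise linear case, by a homeomorphism of the ambient space. For $d>0$ it is a version of that theorem for maps. The hypothesis in \cite{DM} is weaker than $T$-convexity, and we have not proved the corollary in that generality.

\begin{thebibliography}{99}

\bibitem{BGV} S. Basu, A. Gabrielov and N. Vorobjov, {\em Triangulations of monotone families I: two-dimensional families}, Proc. London Math. Soc. 111 (2015); arXiv:1402.0460.

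\bibitem{BN} G. Binyamini and D. Novikov, {\em The Yomdin--Gromov algebraic lemma revisited}, Arnold Math. J. 7 (2021); arXiv:2009.02082.

\bibitem{Co} M. Coste, {\em An Introduction to O-minimal Geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{book} L. van den Dries, {\em Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{DL} L. van den Dries and A. Lewenberg, {\em $T$-convexity and tame extensions}, J. Symbolic Logic 60 (1995), 74--102.

\bibitem{DM} L. van den Dries and J. Ma\v{r}\'ikov\'a, {\em Triangulation in o-minimal fields with standard part map}, Fund. Math. 209 (2010); arXiv:0901.2339.

\bibitem{Ha} R. Hardt, {\em Triangulation of subanalytic sets and proper light subanalytic maps}, Invent. Math. 38 (1977), 207--217.

\bibitem{Hi} H. Hironaka, {\em Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

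\bibitem{Ma} J. Ma\v{r}\'ikov\'a, {\em O-minimal residue fields of o-minimal fields}, Ann. Pure Appl. Logic 162 (2011), 457--464.

\bibitem{Pa} W. Paw\l ucki, {\em Strict $C^p$-triangulations -- a new approach to desingularization}, J. Eur. Math. Soc. 26 (2024).

\bibitem{PW} J. Pila and A. Wilkie, {\em The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.

\bibitem{Pu} H. Putz, {\em Triangulation of fibre bundles}, Canad. J. Math. 19 (1967), 499--513.

\bibitem{RS} C. Rourke and B. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Sa} C. Sabbah, {\em Morphismes analytiques stratifi\'es sans \'eclatement et cycles \'evanescents}, Ast\'erisque 101--102 (1983), 286--319.

\bibitem{Sh1} M. Shiota, {\em Geometry of Subanalytic and Semialgebraic Sets}, Birkh\"auser, 1997.

\bibitem{Sh2} M. Shiota, {\em Thom's conjecture on triangulations of maps}, Topology 39 (2000), 383--399.

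\bibitem{Te} B. Teissier, {\em Sur la triangulation des morphismes sous-analytiques}, Publ. Math. IH\'ES 70 (1989), 169--198.

\bibitem{Th} R. Thom, {\em La stabilit\'e topologique des applications polynomiales}, Enseign. Math. 8 (1962), 24--33.

\end{thebibliography}

\end{document}
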